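# The minimal rational motion with a prescribed trajectory: a proof by rank–nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schicho and Schröcker proved that a rational space curve of degree $d$ and circularity $c$ is a trajectory of an essentially unique rational motion of minimal dual quaternion degree, and that this degree is $d-c$. We give a short, self-contained proof. The motions with the given trajectory correspond to the solutions of one linear congruence. The linear map in this congruence has square zero, so a dimension count produces a solution of the required degree. Uniqueness follows by subtracting two solutions. The proof uses no factorisation theory and no greatest common divisors of quaternion polynomials.

## 1. Definitions and statement

Let $\mathbb H[t]$ be the ring of quaternion polynomials in a central variable $t$. Degrees add under multiplication, so nonzero factors can be cancelled. The norm $N(A)=A\bar A=\bar AA$ is a real polynomial of degree $2\deg A$. We call $A$ *pure* if $\bar A=-A$. For a real polynomial $f$, the notation $f\mid A$ means that $f$ divides the four real coordinates of $A$.

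**Curves.** A parameterised rational curve in $\mathbb R^3$ can be written as
$$
x=D/x_0,\qquad D=x_1\mathbf i+x_2\mathbf j+x_3\mathbf k,
$$
where $x_0,\dots,x_3\in\mathbb R[t]$, the polynomial $x_0$ is monic, and $\gcd(x_0,x_1,x_2,x_3)=1$. Its *degree* is $d=\max_i\deg x_i$.

Let $g$ be the monic gcd of $x_0$ and $N(D)=x_1^2+x_2^2+x_3^2$, and write
$$
x_0=gw,\qquad N(D)=gy,\qquad \gcd(w,y)=1. \tag{1}
$$
A real root of $g$ would be a root of all four $x_i$. So $g$ has no real root, and its degree is an even number $2c$. The integer $c$ is the *circularity* of $x$.

**Motions.** Let $\varepsilon$ be central with $\varepsilon^2=0$. A *motion polynomial* is an expression $C=P+\varepsilon Q$, with $P,Q\in\mathbb H[t]$ and $P\ne0$, such that $Q\bar P$ is pure. This is the Study condition $P\bar Q+Q\bar P=0$. The *primal part* of $C$ is $P$, and $\deg C=\max(\deg P,\deg Q)$. The *trajectory* of a point $v\in\mathbb R^3$, viewed as a pure quaternion, is
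$$
\frac{Pv\bar P+P\bar Q-Q\bar P}{N(P)}=\frac{Pv\bar P-2Q\bar P}{N(P)}. \tag{2}
$$
We call $C$ a *lift* of $x$ if the trajectory of the origin is $x$.

**Theorem** (Li, Schicho, Schröcker [1]). *The least degree of a lift of $x$ is $d-c$. Exactly one lift $C_0$ of this degree has monic primal part, and the lifts of this degree are precisely the polynomials $C_0a$ with $a\in\mathbb H\setminus\{0\}$.*

*If $x(\infty)$ is the origin, that is, if $\deg D<\deg x_0$, then $C_0$ is monic. It is then the unique lift of minimal degree whose leading coefficient $C(\infty)$ equals $1$.*

This contains the main theorem of [1] (Theorem 2 there), together with the value of the minimal degree. In [1], motion polynomials must also have an invertible leading coefficient, which means $\deg Q\le\deg P$. By equation (5) below, this holds for every lift whenever $x(\infty)$ is a finite point, and so in particular under the hypothesis of [1].

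## 2. Previous work and what is new

The only earlier proof I know is the original one. The later papers [2] and [3] quote the theorem from [1]. In the numbering of the arXiv version, that proof has three parts.

- **Lower bound.** The factorisation theorem of Hegedüs, Schicho and Schröcker [4] gives a lemma on real quadratic factors of a product (Lemma 1). An induction with three cases then bounds the circularity of trajectories (Theorem 1), and the lower bound follows (Corollary 1).
- **Existence.** The non-commutative Euclidean algorithm gives the left gcd of $D$ and $g$. Lemmas 2 and 3 show, by an analysis of irreducible real factors, that its norm is $g$.
- **Uniqueness.** A computation with norms shows that every minimal solution comes from this left gcd.

The contribution of this note is a new proof. Once the problem is written as a linear congruence, the lower bound takes one multiplication, existence takes one application of rank–nullity, and uniqueness takes one subtraction. The main new observation is that multiplication by $D$ has square zero modulo $g$. The only tools are real linear algebra and divisibility in $\mathbb R[t]$.

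Two ingredients are borrowed. The splitting (1), the use of $\gcd(w,y)=1$, and the form $P=wA$ of the minimal solution come from [1]. Writing a trajectory as a quotient of quaternion polynomials is standard for quaternionic Bézier curves [5]. In [6] and [7] this is used to turn the interpolation of finitely many points into a linear problem.

Section 3 is the entire proof. Section 4, which the proof does not need, recovers the other main results of [1].

## 3. Proof of the theorem

Consider the congruence
$$
DA\equiv0\pmod g \tag{3}
$$
in the unknown $A\in\mathbb H[t]$. Its solutions are closed under subtraction and under multiplication on the right by elements of $\mathbb H[t]$.

**Step 1. The lifts of $x$ are exactly the polynomials**
$$
C=\frac{(x_0-\tfrac12\varepsilon D)\,A}{g}=wA-\varepsilon\,\frac{DA}{2g},
\qquad A\neq0\text{ a solution of (3)}. \tag{4}
$$

By (2), a lift satisfies $-2x_0Q\bar P=DP\bar P$. Cancelling $\bar P$ gives
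$$
-2x_0Q=DP. \tag{5}
$$
Conversely, suppose that (5) holds with $P\ne0$. Then $-2x_0Q\bar P=N(P)D$. Hence $Q\bar P$ is pure and $P+\varepsilon Q$ is a lift.

Every polynomial (4) satisfies (5). In the other direction, multiply (5) on the left by $\bar D$ and cancel $g$, using (1). This gives $-2w\bar DQ=yP$. Since $\gcd(w,y)=1$, we have $P=wA$ for some nonzero $A\in\mathbb H[t]$. Then (5) reads $-2gQ=DA$, which gives (3) and (4).

The lift (4) has degree
$$
\deg C=d-2c+\deg A. \tag{6}
$$

**Step 2. Every nonzero solution of (3) has degree at least $c$.**

Multiplying (3) on the right by $\bar A$ gives $g\mid N(A)D$. Also $g\mid x_0$. Thus $g$ divides $N(A)x_i$ for $i=0,1,2,3$. The $x_i$ have gcd $1$, so $g\mid N(A)$. Hence $2c\le2\deg A$.

**Step 3. Some nonzero solution of (3) has degree at most $c$.**

The real vector space $V=\mathbb H[t]/g\mathbb H[t]$ has dimension $8c$. Let $L\colon V\to V$ be left multiplication by $D$. Since $D$ is pure, $D^2=-N(D)=-gy$, and so $L^2=0$. Thus $\operatorname{im}L\subseteq\ker L$, and rank–nullity gives $\dim\operatorname{im}L\le4c$.

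The quaternion polynomials of degree at most $c$ form a real vector space of dimension $4c+4$. The linear map $A\mapsto DA\bmod g$ from this space to $\operatorname{im}L$ therefore has a nonzero kernel.

**Step 4. Conclusion.**

By Steps 2 and 3, the least degree of a nonzero solution of (3) is $c$. By (6), the least degree of a lift is $d-c$.

A solution of degree $c$ becomes a monic solution when multiplied on the right by the inverse of its leading coefficient. Two monic solutions of degree $c$ differ by a solution of smaller degree, which is zero by Step 2. So there is exactly one monic solution $A_0$ of degree $c$, and the solutions of degree $c$ are the $A_0a$ with $a\in\mathbb H\setminus\{0\}$. By Step 1, the lifts of minimal degree are the $C_0a$, where
$$
C_0=wA_0-\varepsilon\,\frac{DA_0}{2g}.
$$
The primal part $wA_0a$ is monic exactly when $a=1$.

Finally, if $\deg D<\deg x_0$, then (5) gives $\deg Q<\deg P$ for every lift. So the leading coefficient of $C_0a$ is $a$, and $C_0$ is the only monic lift of minimal degree. $\blacksquare$

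## 4. Consequences

### Arbitrary moving points

**Corollary 1** ([1, Corollary 2]). *The least degree of a motion polynomial having $x$ as the trajectory of some point is $d-c$. The motion of this degree is unique up to a change of coordinates in the moving frame.*

*Proof.* For $v\in\mathbb R^3$ let $T_v=1-\frac12\varepsilon v$, the translation by $v$. If $C=P+\varepsilon Q$ is a motion polynomial, then so is
$$
CT_v=P+\varepsilon\bigl(Q-\tfrac12Pv\bigr),
$$
and it has the same degree and primal part. By (2), the trajectory of $v$ under $C$ is the trajectory of the origin under $CT_v$.

If this trajectory is $x$, the theorem gives $\deg C\ge d-c$, with equality exactly when $C=C_0\,aT_v^{-1}$ for some $a\in\mathbb H\setminus\{0\}$. The constant right factor $aT_v^{-1}$ is a change of the moving frame. $\blacksquare$

### The spherical degree defect

The *spherical degree defect* of $P+\varepsilon Q$ is the largest degree of a real polynomial dividing $P$. The following inequalities are an ingredient of the original proof. Here they are a by-product of Step 1.

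**Corollary 2** ([1, Theorem 1 and Corollary 1]). *Let $C$ be a motion polynomial of degree $n$ with invertible leading coefficient and spherical degree defect $m$. If the trajectory of a point of $\mathbb R^3$ has degree $d$ and circularity $c$, then*
$$
d-2c\le m\le 2n-d.
$$
*In particular, $m=d-2c$ when $n=d-c$.*

*Proof.* Replacing $C$ by $CT_v$, we may assume that the point is the origin. By Step 1, $P=wA$. Since $\deg P=n$, equation (6) gives $\deg w=d-2c$. Hence $m\ge d-2c$.

In homogeneous coordinates the trajectory is $N(P)-2Q\bar P$. This polynomial has degree $2n$ and is divisible by every real divisor of $P$. Hence $d\le2n-m$. $\blacksquare$

### Computing the motion

The proof is constructive. Substitute $A=t^c+a_{c-1}t^{c-1}+\dots+a_0$ into (3). The result is a real linear system in $4c$ unknowns, and its unique solution gives $A_0$.

For example, the circle $x=(\mathbf i+t\mathbf j)/(t^2+1)$ has $g=t^2+1$, $w=1$ and $c=1$. Here
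$$
D(t+a_0)\equiv(\mathbf i+\mathbf ja_0)t+(\mathbf ia_0-\mathbf j)\pmod g.
$$
So $a_0=-\mathbf k$, and $C_0=t-\mathbf k-\frac12\varepsilon\mathbf j$. This is the rotation about the axis of the circle.

The same argument also describes all lifts and justifies the gcd algorithm of [1] and [2].

**Corollary 3.** *The lifts of $x$ are exactly the polynomials $C_0B$ with $B\in\mathbb H[t]\setminus\{0\}$. Moreover,*
$$
A_0\mathbb H[t]=D\mathbb H[t]+g\mathbb H[t],
$$
*so $A_0$ is the monic left gcd of $D$ and $g$.*

*Proof.* Let $A$ solve (3). Long division by the monic polynomial $A_0$ gives $A=A_0B+R$ with $\deg R<c$. Then $R$ solves (3), so $R=0$ by Step 2. The solution set of (3) is therefore $A_0\mathbb H[t]$, and (4) gives the first claim.

By Step 2, the map $A\mapsto DA\bmod g$ is injective on the $4c$-dimensional space of polynomials of degree less than $c$. Together with Step 3, this gives $\dim\operatorname{im}L=4c=\dim\ker L$. Hence $\ker L=\operatorname{im}L$, which says that the solution set of (3) is $D\mathbb H[t]+g\mathbb H[t]$. $\blacksquare$
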